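\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Global existence of curve diffusion flows]{An optimal threshold for global existence and embeddedness of curve diffusion flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Surface diffusion flow, global existence, embeddedness, isoperimetric ratio, Li--Yau type inequality, rotation number}
\subjclass[2020]{53E40 (primary), 49Q10, 53A04 (secondary)}

\begin{abstract}
We study the curve diffusion flow, that is, the surface diffusion flow of closed planar curves. Suppose that the length $L$, the bending energy $B$ and the isoperimetric ratio $I$ of the initial curve satisfy $LB(I-1)\le64$. We prove that the flow then exists for all time, is always embedded, and converges to a circle. The constant $64$ is optimal. The condition requires no closeness to a circle and allows arbitrarily large bending energy. The threshold is the infimum of $LB(I-1)$ among self-intersecting curves. The main step is to show that below it this quantity decreases along the flow, because the rotation number is one.
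\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global existence and embeddedness for the curve diffusion flow with initial data far from equilibrium.

A smooth family of immersed closed curves $\gamma:\mathbb{T}^1\times[0,T)\to\mathbb{R}^2$, where $\mathbb{T}^1:=\mathbb{R}/\mathbb{Z}$, is a \emph{curve diffusion flow} if
\begin{equation}\label{eq:flow}
\partial_t\gamma=-k_{ss}\,\nu .
\end{equation}
Here $s$ is arclength, $\nu$ is the unit tangent rotated by $\frac\pi2$, and $k$ is the signed curvature. This equation goes back to Mullins' model of surface diffusion \cite{Mullins}. We write
\[
L:=\int_\gamma \mathrm{d}s,\quad A:=\frac12\int_\gamma\det(\gamma,\gamma_s)\dd s,\quad B:=\int_\gamma k^2\dd s,\quad N:=\frac1{2\pi}\int_\gamma k\dd s
\]
for the length, the signed area, the bending energy and the rotation number. The normalized bending energy and the isoperimetric ratio are
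\[
\bar B:=LB,\qquad I:=\frac{L^2}{4\pi|A|}\in[1,\infty].
\]
The flow preserves $A$ and decreases $L$.

Equation \eqref{eq:flow} is of fourth order and has no maximum principle. Embedded curves can develop self-intersections \cite{GigaIto,Blatt}, and immersed curves can become singular in finite time \cite{Polden,Chou}. Global existence is known for perturbations of circles \cite{ElliottGarcke,EMS,Wheeler13} and for symmetric perturbations of multiply covered circles \cite{MiuraOkabe}. The best explicit criterion that we know is Wheeler's \cite{Wheeler13}. It says that the flow is global and embedded if the initial curve has $N=1$, $A>0$ and
\begin{equation}\label{eq:wheeler}
\bar B<4\pi^2+K^*,\qquad I<\exp\Big(\frac{K^*}{8\pi^2}\Big),\qquad\text{where } K^*\simeq\frac1{18}.
\end{equation}
For elastic flows, in contrast, optimal thresholds for embeddedness were found by M\"uller--Rupp \cite{MullerRupp}, Miura \cite{MiuraLY} and Miura--M\"uller--Rupp \cite{MMR}. The last paper notes that only perturbative, non-optimal results are available for \eqref{eq:flow}, and does not treat this flow.

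We address the resulting problem: \emph{Is there a non-perturbative criterion, with an optimal constant, under which the curve diffusion flow is global and embedded?} Our answer involves the same two quantities as \eqref{eq:wheeler}, through the scale-invariant product
\[
D[\gamma]:=\bar B[\gamma]\,\big(I[\gamma]-1\big).
\]

\begin{theorem}\label{thm:main}
Let $\gamma_0:\mathbb{T}^1\to\mathbb{R}^2$ be a smooth immersed closed curve with
\[
D[\gamma_0]\le64 .
\]
Then the curve diffusion flow starting from $\gamma_0$ exists for all $t\ge0$, is embedded for all $t\ge0$, and converges to a round circle. Moreover, $D$ is nonincreasing along the flow.

Conversely, let $\varepsilon>0$. For every $\iota>1$ sufficiently close to $1$ there is a smooth immersed closed curve $\gamma_0$ with
\[
I[\gamma_0]=\iota,\qquad D[\gamma_0]\in(64,64+\varepsilon),
\]
which is not embedded and whose flow becomes singular in finite time.
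\end{theorem}

Condition \eqref{eq:wheeler} forces $D<0.03$. Theorem \ref{thm:main} covers, for example, the ellipse with axis ratio $3:1$, for which $D\simeq59.6$. It also covers curves of arbitrarily large energy. Indeed, it shows that the least upper bound of the energies $\bar B$ up to which $I\le\iota$ guarantees global existence is at least $64/(\iota-1)$, and is asymptotic to this value as $\iota\searrow1$. For moderate energy no assumption on $I$ is needed.

\begin{corollary}\label{cor:75}
The conclusions of the first part of Theorem \ref{thm:main} hold for every smooth immersed closed curve with $\bar B[\gamma_0]\le75$.
\end{corollary}

\begin{remark}
The constant $64$ is optimal among all closed curves, in the same sense as the thresholds in \cite{MullerRupp,MiuraLY}. We do not determine the best constant for initial curves that are assumed to be embedded, and we do not claim that $75$ is optimal. Giga's conjecture, that a flow which stays embedded is global (see \cite{Wheeler22}), is not settled here.
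\end{remark}

We now describe the proof. It follows the scheme of \cite{MMR}: the threshold is read off from a minimization problem among self-intersecting curves, which are analyzed by cutting them into two loops. In our case the minimization problem has the following solution.

\begin{theorem}\label{thm:LY}
Every immersed closed planar $H^2$-curve $\gamma$ with a self-intersection satisfies
\[
D[\gamma]>64,
\]
and $64$ is the infimum of $D$ among such curves.
\end{theorem}

There is no minimizer. The infimum is approached by circles carrying a tiny loop in the shape of the borderline elastica. We therefore replace the classification of critical points in \cite{MMR} by two sharp inequalities for loops with a corner.

A second difficulty has no counterpart for elastic flows: \eqref{eq:flow} is not a gradient flow of $D$, so that it is not clear why $D$ should decrease. This is the content of the next result.

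\begin{theorem}\label{thm:ineq}
Let $\gamma$ be a smooth closed planar curve with $N[\gamma]=1$, $A[\gamma]>0$ and $D[\gamma]\le64$. Then
\begin{equation}\label{eq:Q}
Q[\gamma]:=\int_\gamma\Big(2k_{ss}^2+\Big(\frac{3B}{L}+\frac{B^2}{32}-3k^2\Big)k_s^2\Big)\dd s\ \ge\ 0,
\end{equation}
with equality only if $\gamma$ is a circle.
\end{theorem}

The corresponding inequality for arbitrary functions is false, see Remark \ref{rem:sech}. What saves it is the key observation of \cite{MMR}: fixing the rotation number to be one raises the energy needed for a large turn, because the turn has to be undone. We show that if \eqref{eq:Q} fails, then a single arc makes a large turn and carries more than $90$ percent of $\int(k-2\pi/L)^2\dd s$. The remainder is too small to undo the turn.

We close with some related work and the origin of our tools. Estimating bending energy against excess length by a Modica--Mortola argument for the tangent angle is due to Miura \cite{MiuraPhase}. Miura--Rupp \cite{MiuraRupp} proved a Li--Yau type inequality for complete curves in which the borderline elastica is optimal, and Theorem \ref{thm:LY} can be seen as a version for closed curves. We also use Hurwitz's proof of the isoperimetric inequality \cite{Hurwitz}, a variant of the bicycle equation \cite{FLT}, and Sz.-Nagy's method for sharp interpolation inequalities \cite{Nagy}. A different energy barrier, for the area-constrained elastic flow, was recently obtained by Hauser--Scharrer--West \cite{HSW}.

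Section \ref{sec:min} contains the proof of Theorem \ref{thm:LY}, and Section \ref{sec:ineq} that of Theorem \ref{thm:ineq}, apart from a computation deferred to Appendix \ref{app}. In Section \ref{sec:flow} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:75}.

\section{The minimization problem}\label{sec:min}

The goal of this section is Theorem \ref{thm:LY}. We identify $\mathbb{R}^2$ with $\mathbb{C}$. A \emph{loop} is a unit-speed curve $\gamma\in H^2(0,L;\mathbb{C})$ with $\gamma(0)=\gamma(L)$. We write $\gamma'=e^{i\theta}$ with $\theta\in H^1(0,L)$, so that $k=\theta'$. The \emph{corner angle} of the loop is the number $\varphi\in[0,\pi]$ with $\theta(L)-\theta(0)\equiv\pm\varphi$ modulo $2\pi$. The quantities $L,A,B$ are defined as for closed curves, and the isoperimetric inequality $4\pi|A|\le L^2$ holds.

\subsection{Preliminaries about loops}

By \cite[Proposition 2.6]{MiuraLY}, every loop satisfies $LB\ge\varpi^*=28.109\ldots$, the value for half of a figure-eight elastica. We only use that
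\begin{equation}\label{eq:leaf}
LB\ge28 .
\end{equation}
If $J$ is an interval, $\alpha\in H^1(J)$, and $W\ge0$ is continuous, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:MM}
\Big(\int_J\alpha'^2\dd s\int_JW(\alpha)\dd s\Big)^{1/2}\ge\int_J\sqrt{W(\alpha)}\,|\alpha'|\dd s\ge\int_{\alpha(J)}\sqrt{W}.
\end{equation}

The next two lemmas compare $\theta$ with an increasing reference angle.

\begin{lemma}\label{lem:hurwitz}
Let $\gamma$ be a loop. Let $\vartheta\in C^1([0,L])$ satisfy $\vartheta'>0$ and $\vartheta(L)=\vartheta(0)+2\pi$. Put $\alpha:=\theta-\vartheta$ and suppose that $\int_0^L\sin\alpha\dd s=0$. Then
\[
2A\le\int_0^L\frac{\cos^2\alpha}{\vartheta'}\dd s .
\]
\end{lemma}

\begin{proof}
We use $\vartheta$ as parameter and denote its derivative by a dot. Write $\gamma=(\xi-i\zeta)e^{i\vartheta}$ with real $\xi,\zeta$. These functions take equal values at the two endpoints, and
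\[
\dot\xi+\zeta=\frac{\cos\alpha}{\vartheta'},\qquad \xi-\dot\zeta=\frac{\sin\alpha}{\vartheta'} .
\]
Hence $\int\xi\dd\vartheta=\int\sin\alpha\dd s=0$. Integration by parts gives
\[
2A=\int\big(\zeta(\dot\xi+\zeta)+\xi(\xi-\dot\zeta)\big)\dd\vartheta=\int(\dot\xi+\zeta)^2\dd\vartheta-\int(\dot\xi^2-\xi^2)\dd\vartheta .
\]
The last integral is nonnegative by Wirtinger's inequality.
\end{proof}

\begin{lemma}\label{lem:bicycle}
Let $\gamma$ be a loop with $A>0$, and put $\ell:=\sqrt{4\pi A}$. There are $r\ge\frac{\ell}{2\pi}$ and $\vartheta\in C^1([0,L])$ with $\vartheta(L)=\vartheta(0)+2\pi$ such that $\alpha:=\theta-\vartheta$ satisfies
\[
\vartheta'=\frac{|\cos\alpha|}{r},\qquad \int_0^L(1-|\cos\alpha|)\dd s\le L-\ell .
\]
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. For $c\in\mathbb{R}$ and $r>0$ consider the initial value problem
\[
\vartheta'=\frac{|\cos(\theta-\vartheta)|+\delta}{r},\qquad\vartheta(0)=c .
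\]
The number $\vartheta(L)-c$ depends continuously on $(c,r)$. By comparison it is strictly decreasing in $r$, with limits $\infty$ and $0$. So it equals $2\pi$ for exactly one $r=r(c)$, which is continuous in $c$.

Replacing $c$ by $c+\pi$ leaves $r(c)$ unchanged and replaces $\vartheta$ by $\vartheta+\pi$. This reverses the sign of $\int\sin\alpha\dd s$, which therefore vanishes for some $c\in[0,\pi]$. For this $c$, Lemma \ref{lem:hurwitz} yields
\[
2A\le r\int_0^L(|\cos\alpha|+\delta)\dd s=2\pi r^2 .
\]
Thus $\ell\le2\pi r\le2L$, and the functions $\vartheta$ are Lipschitz uniformly in $\delta$. Along a sequence $\delta\to0$ we obtain a solution for $\delta=0$. It satisfies $\int|\cos\alpha|\dd s=2\pi r\ge\ell$.
\end{proof}

\subsection{Two inequalities for loops with a corner}

For $\varphi\in[0,\pi]$ let
\[
\psi(\varphi):=\int_{-\varphi/2}^{\varphi/2}\sqrt{1-\cos\alpha}\dd\alpha=4\sqrt2\Big(1-\cos\frac\varphi4\Big).
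\]
Note that $\psi(\pi)=4\sqrt2-4$ and $2.7<\psi(\pi)^2<2.8$.

\begin{lemma}\label{lem:big}
Let $\gamma$ be a loop with $A>0$ and corner angle $\varphi$, and put $d:=L-\sqrt{4\pi A}$. Then $Bd\ge\psi(\varphi)^2$, and the inequality is strict if $d>0$.
\end{lemma}

\begin{proof}
If $d>L/10$, then $Bd>2.8$ by \eqref{eq:leaf} and we are done. So let $d\le L/10$, and take $\ell,r,\vartheta,\alpha$ from Lemma \ref{lem:bicycle}. The number $y:=2\pi d/\ell$ satisfies
\[
\frac dr\le y\le\frac{2\pi}9<0.7,\qquad \frac{4\pi^2d}{L}=\frac{2\pi y\ell}{L}\ge5.65\,y .
\]
Since $k=\alpha'+\vartheta'$, we have
\[
B=\int_0^L\alpha'^2\dd s+\frac2r\int_{\alpha(0)}^{\alpha(L)}|\cos\alpha|\dd\alpha+\int_0^L\vartheta'^2\dd s,
\]
and the last term is at least $4\pi^2/L$.

Write $|\alpha(L)-\alpha(0)|=n\pi+\beta$ with an integer $n\ge0$ and $\beta\in[0,\pi)$, and put $w:=\sin\frac\beta2$. The function $|\cos|$ is even, $\pi$-periodic and decreasing on $[0,\frac\pi2]$. Hence on any interval of length $n\pi+\beta$ the integral of $|\cos|$ is at most $2n+2w$, and that of $\sqrt{1-|\cos|}$ is at least $n\psi(\pi)+\psi(\beta)$. Applying \eqref{eq:MM} with $W=1-|\cos|$, we obtain
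\[
Bd\ge\big(n\psi(\pi)+\psi(\beta)\big)^2+y\,(5.65-4n-4w).
\]
If $n=0$, then $\beta=\varphi$ and $Bd\ge\psi(\varphi)^2+1.65\,y$. If $n\ge1$, we use $n^2\ge3n-2$ and $\psi(\beta)=8\sqrt2\sin^2\frac\beta8\ge w^2/\sqrt2$ to get
\begin{align*}
Bd&\ge\psi(\pi)^2+(n-1)\big(3\psi(\pi)^2-4y\big)+2.3\,w^2-4yw+1.65\,y\\
&\ge\psi(\pi)^2-\frac{4y^2}{2.3}+1.65\,y\ \ge\ \psi(\varphi)^2+0.4\,y .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:small}
Every loop with corner angle $\varphi$ satisfies $\sqrt{LB}\ge4\sqrt2\cos\frac\varphi4$.
\end{lemma}

\begin{proof}
Since the endpoints agree, $L=\int(1-\cos(\theta-c))\dd s$ for every $c\in\mathbb{R}$. By \eqref{eq:MM},
\begin{equation}\label{eq:weighted}
\sqrt{LB}\ge\int_0^L\sqrt{1-\cos(\theta-c)}\;|\theta'|\dd s .
\end{equation}
If $|\theta(L)-\theta(0)|\ge2\pi-\varphi$, choose $c$ so that the range of $\theta-c$ contains $[\frac\varphi2,2\pi-\frac\varphi2]$. The integral of $\sqrt{1-\cos}$ over this interval is $4\sqrt2\cos\frac\varphi4$.

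Otherwise $|\theta(L)-\theta(0)|=\varphi$. Since $\int e^{i\theta}\dd s=0$, the range of $\theta$ has length at least $\pi$. Choose $c$ so that the range of $\theta-c$ contains $[\frac\pi2,\frac{3\pi}2]$, over which $\sqrt{1-\cos}$ has integral $4$. Appending an interval of length $\varphi$ to the path $\theta-c$ gives a closed path in $\mathbb{R}$, which covers $[\frac\pi2,\frac{3\pi}2]$ twice. The integral of $\sqrt{1-\cos}$ over the appended interval is at most $4\sqrt2\sin\frac\varphi4$. Hence the right-hand side of \eqref{eq:weighted} is at least $8-4\sqrt2\sin\frac\varphi4\ge4\sqrt2\cos\frac\varphi4$.
\end{proof}

\subsection{Identification of the infimum}

We first construct a minimizing sequence.

\begin{lemma}\label{lem:example}
Let $\varepsilon>0$. For every $\iota>1$ sufficiently close to $1$ there is a smooth immersed closed curve with $N=0$, $I=\iota$ and $D<64+\varepsilon$.
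\end{lemma}

\begin{proof}
The borderline elastica $x\mapsto x-2\tanh x-2i\sech x$ has unit speed and curvature $-2\sech x$. Its total curvature is $-2\pi$ and its bending energy is $8$. As $x\to\pm\infty$ it approaches $x\mapsto x\mp2$ exponentially, together with all derivatives.

For large $R$, we use a fixed cut-off function on $R\le|x|\le R+1$ to obtain a smooth immersed curve $\eta$. It agrees with the elastica for $|x|\le R$, and $\eta(x)=x\mp2$ for $\pm x\ge R+1$. Let $B_R$ be its bending energy, and write the length of $\eta|_{[-R-1,R+1]}$ as $2(R-1)+d_R$. Then $B_R\to8$ and $d_R\to4$ as $R\to\infty$. Fix $R$ so large that $2B_Rd_R<64+\varepsilon$, $d_R>0$, and $\eta$ has total curvature $-2\pi$.

For small $\rho>0$ let $\gamma_\rho(x):=\exp(i\rho\,\eta(x))$ for $|x|\le\frac\pi\rho+2$. This is a smooth closed curve. It arises from the unit circle by replacing an arc of length $2\rho(R-1)$ by $\gamma_\rho|_{[-R-1,R+1]}$. On this interval $(\gamma_\rho-1)/(i\rho)=\eta+O(\rho)$ in $C^2$. Hence $N[\gamma_\rho]=0$ for small $\rho$, and
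\[
L[\gamma_\rho]=2\pi+\rho\, d_R+O(\rho^2),\quad A[\gamma_\rho]=\pi+O(\rho^2),\quad B[\gamma_\rho]=\frac{B_R}\rho+O(1).
\]
It follows that $I[\gamma_\rho]=1+\rho\, d_R/\pi+O(\rho^2)$ and $D[\gamma_\rho]\to2B_Rd_R$ as $\rho\to0$. Since $I[\gamma_\rho]$ is continuous in $\rho$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LY}]
If $A=0$, then $D=\infty$. So we may orient $\gamma$ such that $A>0$. Cut $\gamma$ at a self-intersection into two loops $\gamma_1,\gamma_2$, with lengths $L_j$, areas $A_j$ and bending energies $B_j$. They have the same corner angle $\varphi$. We label them so that $A_1\ge A_2$. Then $A_1>0$, because $A=A_1+A_2$.

Put $\ell_1:=\sqrt{4\pi A_1}\le L_1$ and $d_1:=L_1-\ell_1$. Since $4\pi A_2\le\min\{\ell_1^2,L_2^2\}$, we have
\[
4\pi A\le\ell_1^2+\ell_1L_2\le\ell_1L
\]
and
\[
L^2-4\pi A\ge L_1^2-\ell_1^2+2L_1L_2\ge2\ell_1(d_1+L_2).
\]
Thus $L(I-1)\ge2(d_1+L_2)$. By the Cauchy--Schwarz inequality and Lemmas \ref{lem:big} and \ref{lem:small},
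\begin{align*}
D&\ge2(B_1+B_2)(d_1+L_2)\ge2\big(\sqrt{B_1d_1}+\sqrt{B_2L_2}\big)^2\\
&\ge2\Big(\psi(\varphi)+4\sqrt2\cos\frac\varphi4\Big)^2=64 .
\end{align*}
The second inequality is strict if $d_1=0$, and the third is strict if $d_1>0$.

The curves in Lemma \ref{lem:example} have self-intersections by Hopf's Umlaufsatz. Hence the infimum is $64$.
\end{proof}

\section{An inequality for curves of rotation number one}\label{sec:ineq}

In this section we prove Theorem \ref{thm:ineq}. Primes denote derivatives with respect to arclength.

\subsection{A single bump}

The following lemma shows that a bump which contributes nonpositively to an integral like \eqref{eq:Q} is large both in $L^2$ and in $L^1$.

\begin{lemma}[Proof in Appendix \ref{app}]\label{lem:bump}
Let $J$ be a compact interval and $\Lambda>0$. Let $u\in C^2(J)$ be positive in the interior of $J$ and zero at its endpoints. If
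\begin{equation}\label{eq:bad}
\int_J\big(2u''^2+\Lambda u'^2-3u^2u'^2\big)\dd s\le0,
\end{equation}
then at least one of the following holds:
\begin{itemize}
\item[(a)] $\big(\int_Ju^2\dd s\big)^2\ge\frac{8\pi^2}3\Lambda$ and $\int_Ju\dd s\ge3.65$;
\item[(b)] $\big(\int_Ju^2\dd s\big)^2\ge28.8\,\Lambda$ and $\int_Ju\dd s\ge3.07$.
\end{itemize}
\end{lemma}

\begin{remark}\label{rem:sech}
If \eqref{eq:bad} implied $(\int u^2)^2>32\Lambda$, no geometry would be needed below. But for $u=\mu\sech s$ on $\mathbb{R}$ and $\Lambda=\frac1{32}(\int u^2)^2$, the integral in \eqref{eq:bad} equals $\mu^2(\frac{28}{15}+\frac{\mu^4}{12}-\frac{4\mu^2}5)$. This vanishes for the borderline elastica, $\mu^2=4$, and is negative for $\mu^2=5$.
\end{remark}

\subsection{Bounds for the tangent angle}

Let $\gamma$ be as in Theorem \ref{thm:ineq} and not a circle. By scaling we assume $L=2\pi$, and we write $\avg{\cdot}$ for the mean value along $\gamma$. Since $N=1$, we have $\avg k=1$. Put
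\[
v:=k-1,\qquad V:=\avg{v^2}>0,\qquad q:=\frac V{1+V}\in(0,1).
\]
Then $B/L=1+V$ and $\bar B=4\pi^2/(1-q)$.

Expand $\gamma'=e^{i\theta}=\sum_{n\ne0}c_ne^{ins}$. After a rotation we may assume that $c_1\ge0$. The function
\[
\alpha(s):=\theta(s)-s
\]
is $2\pi$-periodic because $N=1$. It satisfies $\alpha'=v$ and $\avg{e^{i\alpha}}=c_1$.

\begin{lemma}\label{lem:angle}
We have $\bar B\avg{1-\cos\alpha}\le64$ and
\[
\bar B\avg{\sin^2\alpha}\le
\begin{cases}
64\,q&\text{if }q\ge\frac58,\\
1.21\cdot64\,q&\text{in any case}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $\sigma:=1/I=A/\pi$. By Parseval's identity,
\[
\sum|c_n|^2=1,\qquad1-\sigma=\sum\Big(1-\frac1n\Big)|c_n|^2,\qquad V=\sum(n-1)^2|c_n|^2 .
\]
For $n\ne0,1$ we have $\frac12\le1-\frac1n\le\frac12(n-1)^2$. Therefore
\begin{equation}\label{eq:fourier}
\frac{1-c_1^2}2\le1-\sigma\le\frac V2 .
\end{equation}
The second inequality is due to Nagasawa--Nakamura \cite{NN}.

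If $\sigma\ge\frac12$, the first inequality gives $c_1\ge\sqrt{2\sigma-1}\ge(2\sigma-1)/\sigma=2-I$. If $\sigma<\frac12$, then $c_1\ge0>2-I$. In both cases $\avg{1-\cos\alpha}=1-c_1\le I-1$, which proves the first claim.

Lemma \ref{lem:hurwitz} with $\vartheta=s$ gives $\avg{\sin^2\alpha}\le1-\sigma$. Since $D\le64$,
\[
\bar B(1-\sigma)=\frac{\bar BD}{\bar B+D}\le\frac{64\bar B}{\bar B+64}=\frac{64\,q}{p(q)},\qquad p(q):=q\Big(1+\frac{16}{\pi^2}(1-q)\Big).
\]
The function $p$ is concave, with $p(1)=1$, $p(\frac58)>1$ and $p(\frac49)>0.84>1/1.21$. This proves the second claim for $q\ge\frac49$. For $q\le\frac49$, inequality \eqref{eq:fourier} gives
\[
\bar B(1-\sigma)\le\frac{2\pi^2q}{(1-q)^2}\le\frac{162\pi^2}{25}\,q<64\,q .\qedhere
\]
\end{proof}

\subsection{The cost of undoing a turn}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Circles have $Q=0$. We keep the notation above and assume for contradiction that $Q[\gamma]\le0$.

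\textbf{Step 1:} We find a dominant bump. Put $u:=v/\sqrt q$ and $\Lambda:=B^2/32$. Then $\int u\dd s=0$ and $\int u^2\dd s=B$. From $2v\le V+v^2/V$ we get
\[
k^2=1+2v+v^2\le\frac BL+u^2 .
\]
Consequently
\[
0\ge Q[\gamma]\ge q\int_\gamma\big(2u''^2+\Lambda u'^2-3u^2u'^2\big)\dd s .
\]
The function $u$ changes sign, and the last integrand is nonnegative on $\{u=0\}$. Hence $|u|$ satisfies \eqref{eq:bad} on the closure $J$ of some component of $\{u\ne0\}$. Let
\[
x:=\frac1B\int_Ju^2\dd s\in(0,1),\qquad C:=8\sqrt{x(1-x)} .
\]
By Lemma \ref{lem:bump} we have $\int_J|v|\dd s\ge2h$, where either
\begin{itemize}
\item[(a)] $h=1.825\sqrt q$ and $x\ge\pi/\sqrt{12}$, so that $C\le2.325$; or
\item[(b)] $h=1.535\sqrt q$ and $x\ge\sqrt{0.9}$, so that $C\le1.77$.
\end{itemize}

\textbf{Step 2:} We use the rotation number. Along $J$ the function $\alpha$ is monotone and traverses an interval $[\mu-h,\mu+h]$. Since $\alpha$ is periodic, it traverses this interval again along the complementary arc. The integrals of $\alpha'^2$ over the two arcs are $xqB$ and $(1-x)qB$. Applying \eqref{eq:MM} to both arcs and adding, we find for every continuous $W\ge0$ that
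\[
\int_\gamma W(\alpha)\dd s\ge\frac1{qB}\Big(\frac1x+\frac1{1-x}\Big)\Big(\int_{\mu-h}^{\mu+h}\sqrt W\Big)^2 .
\]
We apply this to $W=\sin^2$ and to $W=1-\cos$. Put
\[
\Psi_1:=\int_{\mu-h}^{\mu+h}|\sin\alpha|\dd\alpha,\qquad\Psi_2:=\int_{\mu-h}^{\mu+h}\sqrt{1-\cos\alpha}\dd\alpha .
\]
Lemma \ref{lem:angle} then gives
\begin{equation}\label{eq:upper}
\Psi_1\le1.1\,Cq,\qquad\Psi_1\le Cq\ \text{ if }q\ge\tfrac58,\qquad\Psi_2\le C\sqrt q .
\end{equation}
Both integrands are even and $2\pi$-periodic, so we may assume $\mu\in[0,\pi]$. We also note that
\begin{equation}\label{eq:lower}
\Psi_1\ge2(1-\cos h)\ge\frac8{\pi^2}h^2>0.81\,h^2\qquad\text{if }h\le\frac\pi2 .
\end{equation}

\textbf{Step 3:} We exclude case (b). Here $h<\frac\pi2$ and $Cq<0.752\,h^2$. If $q\ge\frac58$, then \eqref{eq:upper} contradicts \eqref{eq:lower}. If $q<\frac58$, then $h^2<1.5$, and
\[
\Psi_1\ge2(1-\cos h)\ge h^2\Big(1-\frac{h^2}{12}\Big)>0.87\,h^2>1.1\,Cq .
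\]
This also contradicts \eqref{eq:upper}.

\textbf{Step 4:} We exclude case (a). Here $h\le1.825$, $Cq<0.7\,h^2$ and $C\sqrt q<1.274\,h$.

If $h\le\frac\pi2$, then $\Psi_1<0.77\,h^2$, which contradicts \eqref{eq:lower}. So $h>\frac\pi2$. Then $q>\frac58$, and thus
\begin{equation}\label{eq:last}
2\le\Psi_1<0.7\,h^2,\qquad\Psi_2<1.274\,h .
\end{equation}
In particular $h\in[1.68,1.825]$.

Suppose that $\mu\le\frac\pi4$. Then $\mu<h$ and $\mu+h<\pi$, so
\[
\Psi_1=2-2\cos\mu\cos h\ge2-\sqrt2\cos h .
\]
The function $2-\sqrt2\cos h-0.7\,h^2$ is decreasing on $[1.68,1.825]$, and its value at $1.825$ exceeds $0.02$. This contradicts \eqref{eq:last}.

Suppose finally that $\mu\ge\frac\pi4$. For $\mu\in[0,\pi]$ we have $\cos(\mu-h)-\cos(\mu+h)=2\sin\mu\sin h\ge0$, so $\Psi_2$ is nondecreasing in $\mu$. Evaluating at $\mu=\frac\pi4$ gives
\[
\Psi_2\ge4\sqrt2\Big(1-\cos\frac\pi8\cos\frac h2\Big).
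\]
At $h=1.68$ the right-hand side exceeds $2.16>1.274\cdot1.68$, and its derivative exceeds $1.9$ on $[1.68,1.825]$. This again contradicts \eqref{eq:last}.

Hence $Q[\gamma]>0$ unless $\gamma$ is a circle.
\end{proof}

\section{Consequences for the curve diffusion flow}\label{sec:flow}

\subsection{Well-posedness of the flow}

We use the following known results.

\begin{theorem}\label{thm:known}
For every smooth immersed closed planar curve $\gamma_0$ there is a unique smooth solution $\gamma:\mathbb{T}^1\times[0,T)\to\mathbb{R}^2$ of \eqref{eq:flow} with initial datum $\gamma_0$ and maximal existence time $T\in(0,\infty]$, see \cite{EMS,DKS}. Moreover:
\begin{itemize}
\item[(i)] If $T<\infty$, then $B[\gamma(\cdot,t)]\to\infty$ as $t\nearrow T$ \cite[Theorem 3.1]{DKS}.
\item[(ii)] If $T=\infty$, then the flow converges smoothly, up to reparametrization, to a round and possibly multiply covered circle \cite{Wheeler22}.
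\end{itemize}
\end{theorem}

The rotation number is constant along the flow, and the first variation formulae give
\begin{equation}\label{eq:evolution}
\frac{\mathrm{d}A}{\mathrm{d}t}=0,\qquad\frac{\mathrm{d}L}{\mathrm{d}t}=-\int_\gamma k_s^2\dd s,\qquad\frac{\mathrm{d}B}{\mathrm{d}t}=\int_\gamma\big(3k^2k_s^2-2k_{ss}^2\big)\dd s .
\end{equation}

\subsection{Optimality of the threshold}

The next lemma is well known, cf.\ \cite{Polden,Chou}. We include its short proof.

\begin{lemma}\label{lem:blowup}
If $N[\gamma_0]=0$, then $T\le L[\gamma_0]^4/(64\pi^4)$.
\end{lemma}

\begin{proof}
Since $k$ has mean zero, the inequalities of Wirtinger and Fenchel give $\int k_s^2\dd s\ge4\pi^2B/L^2\ge16\pi^4/L^3$. By \eqref{eq:evolution}, $\frac{\mathrm{d}}{\mathrm{d}t}L^4\le-64\pi^4$.
\end{proof}

\subsection{Global existence and embeddedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D[\gamma_0]\le64$. By Theorem \ref{thm:LY} the curve $\gamma_0$ is embedded. Equation \eqref{eq:flow} does not depend on the orientation, so we may assume $N=1$ and $A>0$. Both properties persist along the flow. Since circles are stationary, we may also assume that $\gamma_0$ is not a circle.

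Along the flow consider
\[
\Phi:=\frac{64-D}{L^3B}=\frac{64}{L^3B}+\frac1{L^2}-\frac1{4\pi A}.
\]
By \eqref{eq:evolution} and the definition \eqref{eq:Q} of $Q$,
\[
\frac{\mathrm{d}\Phi}{\mathrm{d}t}=\frac{64}{L^3B^2}\,Q[\gamma(\cdot,t)].
\]
We have $\Phi(0)\ge0$, and $\Phi'(0)>0$ by Theorem \ref{thm:ineq}. Hence $\Phi>0$ on $(0,t_1]$ for some $t_1\in(0,T)$. By the same theorem, $\Phi$ is nondecreasing as long as it is positive. Therefore $\Phi\ge\Phi(t_1)>0$ on $[t_1,T)$.

In particular $D<64$ on $(0,T)$, so the flow is embedded by Theorem \ref{thm:LY}. Furthermore, on $[t_1,T)$ we have
\[
B\le\frac{64}{L^3\,\Phi(t_1)}\le\frac{64}{(4\pi A)^{3/2}\,\Phi(t_1)} .
\]
By Theorem \ref{thm:known}, $T=\infty$ and the flow converges to a round circle. This circle is covered once because $N=1$. Finally, \eqref{eq:evolution} gives
\[
\frac{\mathrm{d}D}{\mathrm{d}t}=-L(I-1)\,Q-\frac{64-D}{32}\,B\int_\gamma k_s^2\dd s\le0 .
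\]

For the second part, take the curves of Lemma \ref{lem:example}. They have $N=0$, so they are not embedded, and $D>64$ by Theorem \ref{thm:LY}. Their flows become singular in finite time by Lemma \ref{lem:blowup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:75}]
A closed curve with a self-intersection consists of two loops. By \eqref{eq:leaf} and the Cauchy--Schwarz inequality it has $\bar B\ge112$, as in \cite{MullerRupp,MiuraLY}. So $\gamma_0$ is embedded, and we orient it so that $N=1$ and $A>0$.

The proof of \eqref{eq:fourier} does not use the bound on $D$. With $V=\bar B/(4\pi^2)-1<0.9$ it gives $1/I\ge0.55$. Hence $D[\gamma_0]\le75\cdot\frac9{11}<64$.
\end{proof}

\appendix

\section{A computational lemma}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:bump}]
The statement is invariant under replacing $u(s)$ by $\rho u(\rho s)$ and $\Lambda$ by $\rho^2\Lambda$. So we may assume $\max u=1$.

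\textbf{Step 1:} We derive a family of lower bounds. Let $b\ge1$ and $a\in[0,\frac12]$ satisfy $ab\le\Lambda$. For $j\in\{1,2\}$ put
\begin{gather*}
f(u):=\tfrac b4\,u(u^2-a),\qquad g(u):=\Lambda-ab+3(b-1)u^2,\\
P_j(u):=(1-a)^2u^j-u^2(u^2-a)^2 .
\end{gather*}
On $[0,1]$ we have $g\ge0$ and
\[
P_1(u)\ge P_2(u)=u^2(1-u^2)(u^2+1-2a)\ge0 .
\]
Insert $2u''^2\ge-4f(u)u''-2f(u)^2$ into \eqref{eq:bad} and integrate by parts. There are no boundary terms, since $f(0)=0$. This gives $\int_Jg(u)u'^2\dd s\le2\int_Jf(u)^2\dd s$, and hence
\begin{align*}
\frac{b^2(1-a)^2}8\int_Ju^j\dd s&\ge\int_J\Big(g(u)u'^2+\frac{b^2}8P_j(u)\Big)\dd s\\
&\ge\frac b{\sqrt2}\int_J\sqrt{g(u)P_j(u)}\;|u'|\dd s .
\end{align*}
As $u$ traverses $[0,1]$ at least twice, we conclude that
\begin{equation}\label{eq:master}
\int_Ju^j\dd s\ge\frac{8\sqrt2}{b(1-a)^2}\int_0^1\sqrt{g(u)P_j(u)}\dd u .
\end{equation}

\textbf{Step 2:} We show that $(\int_Ju^2)^2\ge\frac{8\pi^2}3\Lambda$ in any case, and that $(\int_Ju^2)^2\ge28.8\,\Lambda$ if $\Lambda\le0.3$.

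If $\Lambda\ge\frac34$, take $b=1$ and $a=\frac12$. Since $\int_0^1u^2\sqrt{1-u^2}\dd u=\frac\pi{16}$, inequality \eqref{eq:master} gives
\[
\Big(\int_Ju^2\dd s\Big)^2\ge8\pi^2\Big(\Lambda-\frac12\Big)\ge\frac{8\pi^2}3\Lambda .
\]

If $\Lambda\le\frac34$, take $b=\frac32$ and $a=\frac23\Lambda$, and put $m:=\frac32-2a\in[\frac12,\frac32]$. Substituting $z=u^2$ in \eqref{eq:master}, we get
\[
\int_Ju^2\dd s\ge\frac{8\,S(m)}{\sqrt3\,(1-a)^2},\qquad S(m):=\int_0^1\sqrt{z(1-z)}\,\sqrt{m+z-\tfrac12}\dd z .
\]
Expand the last root in powers of $(z-\frac12)/m$. The odd terms integrate to zero. So $1-\frac{8S(m)}{\pi\sqrt m}$ is a power series in $m^{-2}$ with nonnegative coefficients and no constant term. Since $S(\frac12)=\frac4{15}$, its value at $m=\frac12$ is $1-\frac{32\sqrt2}{15\pi}<\frac1{25}$. Hence it is at most $\frac1{100m^2}$ for $m\ge\frac12$.

Using also $\frac1m\le\frac{8-4m}3$ on $[\frac12,\frac32]$, we find
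\[
\frac{64}{\pi^2}S(m)^2\ge m-\frac1{50m}\ge\frac{223-308a}{150}=:G(a).
\]
Therefore
\begin{equation}\label{eq:G}
\Big(\int_Ju^2\dd s\Big)^2\ge\frac{2\pi^2}9\cdot\frac{G(a)}{a(1-a)^4}\,\Lambda .
\end{equation}

The function $H(a):=12a(1-a)^4$ is concave on $[0,\frac25]$. There it lies below its tangent at $a=0.3$, which is $1.48176-2.058\,a\le G(a)$. On $[\frac25,\frac12]$ it is convex, and $H(\frac12)=0.375<0.46=G(\frac12)$. Thus $H\le G$ on $[0,\frac12]$, and \eqref{eq:G} gives the first claim.

If $\Lambda\le0.3$, then $a\le\frac15$. So $G(a)\ge1.076$ and $a(1-a)^4\le0.08192$, and \eqref{eq:G} gives the second claim.

\textbf{Step 3:} We show that $\int_Ju\ge3.07$ in any case, and that $\int_Ju\ge3.65$ if $\Lambda\ge0.3$. We use
\[
\int_0^1u^{3/2}\sqrt{1-u^5}\dd u=\frac\pi{10}.
\]
With $b=2$ and $a=0$ we have $g\ge3u^2$ and $P_1=u(1-u^5)$. So \eqref{eq:master} gives $\int_Ju\dd s\ge\frac{2\sqrt6\,\pi}5>3.07$.

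If $\Lambda\ge0.3$, take $b=\frac53$ and $a=0.18$. Then $g\ge2u^2$. For $u^2\ge a$ we have $u(u^2-a)^2\le(1-a)^2u^5$. For $u^2\le a$ we have $u(u^2-a)^2\le\frac13a^{5/2}<0.01\,(1-a)^2$. In both cases $P_1(u)\ge0.99\,(1-a)^2u(1-u^5)$. Now \eqref{eq:master} yields
\[
\int_Ju\dd s\ge\frac{16\sqrt{0.99}}{b(1-a)}\cdot\frac\pi{10}>3.65 .
\]

By Steps 2 and 3, alternative (a) holds if $\Lambda\ge0.3$, and alternative (b) holds if $\Lambda\le0.3$.
\end{proof}

\end{document}
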